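\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\dom}{dom}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\tri}{\mathrel{\triangleleft}}
\newcommand{\cstar}{$C^*$}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title{Ultraproducts, reduced products, and a cycle of length four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farah and Shelah that, consistently with ZFC, no nonprincipal ultraproduct of models of a theory with the order property embeds elementarily into a reduced product of countable (or separable metric) structures over the Fr\'echet filter. The proof amalgamates four copies of a forcing condition so that a linear ordering acquires a cycle. It does not require the order property to be robust.
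\end{abstract}

\maketitle

Under the Continuum Hypothesis, first-order theories are all that can distinguish an ultraproduct $\prod_\cU B_n$ from a reduced product $\prod_{\Fin}A_n$. Here the factors are countable structures in a countable language, $\cU$ is a nonprincipal ultrafilter on $\bbN$, and $\Fin$ is the ideal of finite sets. Both structures are saturated and of cardinality at most $\aleph_1$, so they are isomorphic as soon as they are elementarily equivalent. Such isomorphisms were used in \cite{Fa23} to compare ultrapowers of \cstar-algebras with asymptotic sequence algebras. The main theorem of Farah and Shelah (\cite[Theorem~C]{FS}, the third theorem of their introduction) shows that ZFC alone does not provide them. We prove it in the following form.

\begin{theorem}\label{T.main}
Some forcing extension satisfies the following. Let $T$ be a theory with the order property, let $B_n$, for $n\in\bbN$, be models of $T$, let $A_n$, for $n\in\bbN$, be countable (or separable metric) structures in the language of $T$, and let $\cU$ be a nonprincipal ultrafilter on $\bbN$.
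\begin{enumerate}
\item There is no elementary embedding of $\prod_\cU B_n$ into $\prod_{\Fin}A_n$. In particular, these structures are not isomorphic.
\item If a quantifier-free formula witnesses the order property of $T$, then there is no embedding of $\prod_\cU B_n$ into $\prod_{\Fin}A_n$.
\end{enumerate}
\end{theorem}

In \cite{FS} it is also assumed that $T$ and the $B_n$ are countable and that the order property is \emph{robust}, meaning that the witnessing formula is evaluated coordinatewise in reduced products of models of $T$. These assumptions will not be needed. As in \cite{FS}, there is a consequence for operator algebras. Below, $K$ is the Cantor space and $B^\infty=\ell_\infty(B)/c_0(B)$.

\begin{corollary}\label{C.cstar}
In the same extension, if $A$ and $B$ are nonzero separable \cstar-algebras and $\cU$ is a nonprincipal ultrafilter on $\bbN$, then $(A\otimes C(K))^\cU$ is not isomorphic to a \cstar-subalgebra of $B^\infty$.
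\end{corollary}

The proof in \cite{FS} compares lengths of chains. After a Levy collapse, a poset due to Galvin is generically embedded into a reduced product, and this produces a long chain in every ultraproduct. The hard part is to show that reduced products acquire no such chain. That takes \cite[\S3--4]{FS}, and uses depletions of posets, walks, a Kurepa-type theorem, and a factorization of quotient forcings, building on \cite{Fa96}. De Bondt, Farah, and Vignati later removed robustness from the assertion about isomorphisms with ultrapowers (\cite[Theorem~4.1]{DFV}). Their argument relies on the model and the chain analysis of \cite{FS}.

Our proof involves no long chains, and none of this machinery. For $x,y\subseteq\bbN$ write $x\subsetneq^*y$ if $x\setminus y$ is finite and $y\setminus x$ is infinite. Call a strict linear ordering $\sqsubset$ of $\cP(\bbN)$ \emph{projectively representable} if there are a projective binary relation $S$ on the reals and a function $F$ from $\cP(\bbN)$ into the reals such that
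\[
x\sqsubset y\iff S(F(x),F(y))\qquad\text{whenever }x\neq y.
\]
No definability is required of $\sqsubset$ or of $F$. An embedding as in Theorem~\ref{T.main} yields such an ordering that extends $\subsetneq^*$, so the following is all that we need.

\begin{theorem}\label{T.order}
In some forcing extension, no linear ordering of $\cP(\bbN)$ that extends $\subsetneq^*$ is projectively representable.
\end{theorem}

To prove it we add reals $x_\alpha$ indexed by a poset that is itself generic. Suppose that a condition forces $x_\alpha\sqsubset x_\beta$ for suitable incomparable $\alpha$ and $\beta$. Since $S$ is definable, a copy of this condition forces $x_\gamma\sqsubset x_\delta$ for another such pair. We are still free to declare $\beta<\gamma$ and $\delta<\alpha$, and this gives the cycle
\[
x_\alpha\sqsubset x_\beta\sqsubset x_\gamma\sqsubset x_\delta\sqsubset x_\alpha .
\]

Several ingredients are borrowed. The finite part of our forcing is a variant of the forcing $\mathbb H_E$ of \cite{FS} and \cite{Fa96}, which descends from Hechler's \cite{He}. Lemma~\ref{L.binary} uses the two-valued case of the coding in \cite[Lemma~2.1]{FS}. The isomorphism of names method is Kunen's (\cite{Ku68}). A similar four-point argument, for Gandy forcing and Borel orderings, appears in Kanovei's \cite[Lemma~9 of the arXiv version]{Ka}, which builds on \cite{HMS}. The simplification comes from replacing Galvin's poset by one added with countable conditions, for which a four-point argument is available.

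\subsection*{Notation}
We identify $n$ with $\{0,\dots,n-1\}$ and write $\fc=2^{\aleph_0}$. Reals are subsets of $\bbN$, and they code elements of $\bbN^\bbN$ and finite tuples of these in the usual way. A subposet always carries the induced ordering.

\subsection*{Rough outline}
Definitions from model theory are recalled in \S\ref{S.OP}, and two elementary lemmas on orderings are proved in \S\ref{S.posets}. The forcing and the proof of Theorem~\ref{T.order} are in \S\ref{S.forcing}. Theorem~\ref{T.main} and Corollary~\ref{C.cstar} are deduced in \S\ref{S.proofs}. Apart from the basics of forcing, we rely only on the $\Delta$-system lemma and \L o\'s's Theorem.

\section{The order property and reduced products}\label{S.OP}

Theories need not be complete. For metric structures see \cite{BBHU}; in that setting $M\models\varphi(\bar a)$ means that $\varphi(\bar a)$ has value $0$ in $M$.

\begin{definition}
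Let $\varphi(\bar x,\bar y)$ be a formula with $\bar x$ and $\bar y$ of the same sort. Tuples $\bar b_i$, for $i<m$, form a \emph{$\varphi$-chain} if $\varphi(\bar b_i,\bar b_j)$ holds and $\varphi(\bar b_j,\bar b_i)$ fails whenever $i<j$. In a metric structure they form a \emph{$\varphi$-chain up to~$\e$} if these two values are within $\e$ of $0$ and $1$, respectively. The formula $\varphi$ witnesses the \emph{order property} of $T$ if every model of $T$ has $\varphi$-chains of all finite lengths (up to every $\e>0$, in the metric case).
\end{definition}

An atomic formula holds in $\prod_{\Fin}A_n$ if and only if it holds in all but finitely many coordinates. In the metric case its value is the $\limsup$ of its values in the coordinates. We need only the following consequence.

\begin{lemma}\label{L.projective}
Let $M=\prod_{\Fin}A_n$, with each $A_n$ countable or separable metric. The tuples in $M$ can be coded by reals so that, for every formula $\varphi$, the set of codes of tuples satisfying $\varphi$ is projective.
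\end{lemma}

\begin{proof}
Let $a(n,k)$, for $k\in\bbN$, enumerate $A_n$ or a dense subset of it, with repetitions allowed. (If there are several sorts, treat each separately.) Let $u\in\bbN^\bbN$ code the element represented by $(a(n,u(n)))_n$. Every element has a code: in the metric case, approximate the $n$th term of a representing sequence to within $1/(n+1)$. The (truth) value of an atomic formula is a Borel function of the codes. Connectives are continuous operations on values, and quantifiers over $M$ become quantifiers, suprema, or infima over $\bbN^\bbN$. By induction, the value of each formula is a function of the codes whose graph is projective.
\end{proof}

\section{Two lemmas on orderings}\label{S.posets}

For $x\subseteq\bbN$ let $x[n]:=\sum_{i\in x\cap n}2^i$, so that $x[n]<2^n$.

\begin{lemma}\label{L.binary}
If $\cU$ is a nonprincipal ultrafilter on $\bbN$, then
\[
x\sqsubset_\cU y\iff\{n\mid x[n]<y[n]\}\in\cU
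\]
defines a linear ordering of $\cP(\bbN)$ that extends $\subsetneq^*$.
\end{lemma}

\begin{proof}
The relation is irreflexive and transitive. If $x\ne y$, then $x[n]\ne y[n]$ for all large $n$, so it is linear. If $x\subsetneq^*y$, then for all large $n$ the greatest element of $(x\mathbin{\triangle}y)\cap n$ belongs to $y$, and therefore $x[n]<y[n]$.
\end{proof}

Let $R$ be a subset of a poset. Two elements $\alpha$ and $\beta$ of the poset are \emph{twins over $R$} if they are incomparable and every $r\in R$ satisfies
\[
r\le\alpha\iff r\le\beta\qquad\text{and}\qquad\alpha\le r\iff\beta\le r.
\]

\begin{lemma}\label{L.amalgam}
Let $\sigma\colon D\to D'$ be an isomorphism of posets that is the identity on $R:=D\cap D'$.
\begin{enumerate}
\item\label{I.free} There is a partial ordering of $D\cup D'$, with $D$ and $D'$ as subposets, in which $u$ and $\sigma u$ are twins over $R$ for every $u\in D\setminus R$.
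\item\label{I.cross} If $\alpha,\beta\in D$ are twins over $R$, then there is a partial ordering of $D\cup D'$, with $D$ and $D'$ as subposets, in which $\beta<\sigma\alpha$ and $\sigma\beta<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,v\in D$ let $u\tri v$ if $u\le r\le v$ for some $r\in R$. In case \eqref{I.cross}, also let $u\tri v$ if $u\le\beta$ and $\alpha\le v$. This relation has three properties.
\begin{enumerate}
\item[(a)] If $u'\le u\tri v\le v'$, then $u'\tri v'$.
\item[(b)] If $u\in R$ or $v\in R$, then $u\tri v$ is equivalent to $u\le v$.
\item[(c)] If $u\tri v\tri w$, then $u\le r\le w$ for some $r\in R$.
\end{enumerate}
Property (a) is immediate, and (b) holds because $\alpha$ and $\beta$ are twins over $R$. In (c) the two relations cannot both come from the second clause, since this would give $\alpha\le v\le\beta$. If $u\le r\le v$ with $r\in R$, then $r\tri w$ by (a), and $r\le w$ by (b). The case $v\le r\le w$ is symmetric.

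Keep the given orderings on $D$ and $D'$, and for $u,v\in D$ declare
\[
u\le\sigma v\iff\sigma u\le v\iff u\tri v.
\]
By (b), these prescriptions agree wherever they overlap. Transitivity follows from (a) when a chain of three elements changes sides once, and from (c) when it changes sides twice. If $u\le\sigma v\le u$, then (c) gives $u\in R$, so both elements lie in $D'$ and are equal. We thus have a partial ordering.

In case \eqref{I.free}, $u\tri u$ fails for $u\notin R$. Hence $u$ and $\sigma u$ are incomparable, and they are twins because $\sigma$ fixes $R$ pointwise. In case \eqref{I.cross} we have $\beta\tri\alpha$, so $\beta\le\sigma\alpha$ and $\sigma\beta\le\alpha$. Equality in either would put $\beta$ or $\alpha$ in $R$ and give $\alpha=\beta$.
\end{proof}

\section{Embedding a generic poset into $\cP(\bbN)/\Fin$}\label{S.forcing}

We work over an arbitrary model of ZFC and let $\kappa:=\fc^+$. The $\Delta$-system lemma (\cite[Theorem~II.1.6]{Ku80}) will be used in two forms: every family of $\aleph_1$ finite sets, and every family of $\kappa$ countable sets, has a subfamily of the same cardinality whose pairwise intersections are all equal.

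\begin{definition}\label{D.P}
A condition $p$ in $\bbP$ consists of a poset $(D_p,\le_p)$, where $D_p$ is a countable subset of $\kappa$, and a \emph{stem} $(n_p,f_p)$, where $n_p\in\bbN$ and $f_p$ is a function from a finite subset of $D_p$ into $\cP(n_p)$. A condition $q$ \emph{extends} $p$ if the following hold.
\begin{enumerate}
\item $(D_p,\le_p)$ is a subposet of $(D_q,\le_q)$.
\item $n_q\ge n_p$, $\dom f_q\supseteq\dom f_p$, and $f_q(\alpha)\cap n_p=f_p(\alpha)$ for $\alpha\in\dom f_p$.
\item\label{I.promise} If $\alpha,\beta\in\dom f_p$ and $\alpha\le_p\beta$, then $f_q(\alpha)\setminus n_p\subseteq f_q(\beta)$.
\end{enumerate}
\end{definition}

Say that the stems of $p$ and $q$ \emph{agree} if $n_p=n_q$ and $f_p\cup f_q$ is a function. Clause \eqref{I.promise} is vacuous when $n_p$ does not increase, which gives the following.
\begin{enumerate}
\item[$(*)$] If the stems of $p$ and $q$ agree, then any poset on a countable subset of $\kappa$ that has $D_p$ and $D_q$ as subposets, together with the stem $(n_p,f_p\cup f_q)$, is a common extension of $p$ and $q$.
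\end{enumerate}
Let $\dot x_\alpha$ name the union of the sets $f_p(\alpha)$ over all $p$ in the generic filter with $\alpha\in\dom f_p$.

\begin{lemma}\label{L.generic}
If $\alpha$ and $\beta$ are distinct elements of $D_p$, then $p$ forces $\dot x_\alpha\ne\dot x_\beta$. If $\alpha<_p\beta$, then $p$ forces $\dot x_\alpha\subsetneq^*\dot x_\beta$.
\end{lemma}

\begin{proof}
The conditions $q$ with $\alpha,\beta\in\dom f_q$ are dense below $p$. If $\alpha\le_p\beta$, then such a $q$ forces $\dot x_\alpha\setminus n_q\subseteq\dot x_\beta$. If $\beta\not\le_p\alpha$, increase $n_q$ by one and add the number $n_q$ to $f_q(\xi)$ exactly for those $\xi\in\dom f_q$ with $\xi\ge_q\beta$. This gives an extension of $q$ that forces $n_q\in\dot x_\beta\setminus\dot x_\alpha$. The step can be repeated, so by density $p$ forces that $\dot x_\beta\setminus\dot x_\alpha$ is infinite. Both assertions follow.
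\end{proof}

A name $\tau$ is \emph{supported by} $q$ if each of its elements has the form $(\check k,r)$, where $k\in\bbN$ and $r$ is a condition with the same poset as $q$.

\begin{lemma}\label{L.support}
If $p$ forces $\dot y\subseteq\bbN$, then some extension $q$ of $p$ forces $\dot y=\tau$ for a name $\tau$ supported by $q$.
\end{lemma}

\begin{proof}
Recursively choose pairs $(k_\xi,r_\xi)$, for as many $\xi<\omega_1$ as possible, subject to the following.
\begin{itemize}
\item $r_\xi$ extends $p$ and forces $k_\xi\in\dot y$.
\item For $\eta<\xi$, the poset of $r_\eta$ is a subposet of the poset of $r_\xi$.
\item If $\eta<\xi$ and $k_\eta=k_\xi$, then $r_\eta$ and $r_\xi$ are incompatible.
\end{itemize}
The recursion stops at a countable stage. Otherwise the $\Delta$-system lemma for the finite domains of the stems, and counting, give $\eta<\xi$ such that $k_\eta=k_\xi$ and the stems of $r_\eta$ and $r_\xi$ agree. These conditions are compatible by $(*)$, a contradiction.

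Let $D$ be the union of the posets of $p$ and of all the $r_\xi$. Obtain $q$ from $p$, and $r'_\xi$ from $r_\xi$, by enlarging the poset to $D$ and keeping the stem. Let $\tau$ be the set of all pairs $(\check k_\xi,r'_\xi)$. Clearly $q$ forces $\tau\subseteq\dot y$. Suppose that some $r$ extending $q$ forces $k\in\dot y\setminus\tau$. If $k_\xi=k$, then $r$ is incompatible with $r'_\xi$. It is then also incompatible with $r_\xi$, because a common extension of $r$ and $r_\xi$ has $D$ as a subposet and therefore extends $r'_\xi$. So $(k,r)$ continues the recursion, a contradiction.
\end{proof}

A permutation $\sigma$ of $\kappa$ induces an automorphism of $\bbP$ by relabelling, and so acts on names. For a formula $\Phi$ without parameters, we have (\cite[Lemma~VII.7.13]{Ku80})
\begin{equation}\label{Eq.symmetry}
q\Vdash\Phi(\tau,\tau')\iff\sigma q\Vdash\Phi(\sigma\tau,\sigma\tau').
\end{equation}
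If $\tau$ is supported by $q$, then $\sigma q$ and $\sigma\tau$ depend only on the restriction of $\sigma$ to $D_q$, and we use the same notation for injections from $D_q$ into $\kappa$. Every such injection extends to a permutation of $\kappa$.

If $\sigma$ is the identity on $D_q\cap\sigma[D_q]$, then the stems of $q$ and $\sigma q$ agree. By $(*)$, \emph{each of the posets provided by Lemma~\ref{L.amalgam} is then the poset of a common extension of $q$ and $\sigma q$}.

\begin{proof}[Proof of Theorem~\ref{T.order}]
We show that $\bbP$ works. Suppose that $p$ forces that $\sqsubset$ is a linear ordering of $\cP(\bbN)$ that extends $\subsetneq^*$ and is represented by $\dot F$ and a projective relation. The real parameter in the definition of this relation can be coded into every value of $\dot F$. After extending $p$, we may therefore fix a formula $\Phi$ without parameters such that
\begin{equation}\label{Eq.rep}
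p\Vdash\text{for all $x\ne y$, $x\sqsubset y$ if and only if }\Phi(\dot F(x),\dot F(y)).
\end{equation}

For each $\alpha<\kappa$, add $\alpha$ to the poset of $p$ if necessary and apply Lemma~\ref{L.support}. This gives an extension $p_\alpha$ of $p$, with $\alpha\in D_\alpha:=D_{p_\alpha}$, and a name $\tau_\alpha$ supported by $p_\alpha$ such that
\begin{equation}\label{Eq.tau}
p_\alpha\Vdash\dot F(\dot x_\alpha)=\tau_\alpha.
\end{equation}
By the $\Delta$-system lemma there are a countable set $R$ and a set $X\subseteq\kappa\setminus R$ of cardinality $\kappa$ such that $D_\alpha\cap D_\beta=R$ for all distinct $\alpha,\beta\in X$. A countable set carries at most $\fc$ partial orderings and only countably many stems, and $\tau_\alpha$ is determined by the poset of $p_\alpha$ and a set of pairs consisting of a number and a stem. Hence the triples $(\alpha,p_\alpha,\tau_\alpha)$ have at most $\fc$ isomorphism types over $R$. By shrinking $X$, we may assume that for all $\alpha,\beta\in X$ there is a bijection $\pi_{\alpha\beta}\colon D_\alpha\to D_\beta$ that is the identity on $R$ and sends $(\alpha,p_\alpha,\tau_\alpha)$ to $(\beta,p_\beta,\tau_\beta)$.

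Fix distinct $\alpha,\beta\in X$. By Lemma~\ref{L.amalgam}\eqref{I.free} applied to $\pi_{\alpha\beta}$, the conditions $p_\alpha$ and $p_\beta$ have a common extension $q$ in which $\alpha$ and $\beta$ are twins over $R$. They remain twins in every extension of $q$, and $q$ forces $\dot x_\alpha\ne\dot x_\beta$. By extending $q$, and interchanging $\alpha$ and $\beta$ if necessary, we may assume that
\[
q\Vdash\dot x_\alpha\sqsubset\dot x_\beta.
\]
By \eqref{Eq.rep} and \eqref{Eq.tau}, $q$ forces $\Phi(\tau_\alpha,\tau_\beta)$.

Since $D_q$ is countable, there are distinct $\gamma,\delta\in X$ such that $D_\gamma\cap D_q=D_\delta\cap D_q=R$. Extend $\pi_{\alpha\gamma}\cup\pi_{\beta\delta}$ to a permutation $\sigma$ of $\kappa$ that also moves $D_q\setminus(D_\alpha\cup D_\beta)$ outside $D_q$. Then $D_q\cap\sigma[D_q]=R$, and $\sigma$ is the identity on $R$. The condition $\sigma q$ extends $\sigma p_\alpha=p_\gamma$ and $\sigma p_\beta=p_\delta$, and by \eqref{Eq.symmetry} it forces $\Phi(\tau_\gamma,\tau_\delta)$. Now \eqref{Eq.tau} for $\gamma$ and $\delta$, together with \eqref{Eq.rep}, gives
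\[
\sigma q\Vdash\dot x_\gamma\sqsubset\dot x_\delta.
\]
(The permutation was not applied to the names for $\sqsubset$ and $F$, which need not be invariant.)

By Lemma~\ref{L.amalgam}\eqref{I.cross}, $q$ and $\sigma q$ have a common extension $r$ in which $\beta<_r\sigma\alpha=\gamma$ and $\delta=\sigma\beta<_r\alpha$. By Lemma~\ref{L.generic}, $r$ forces $\dot x_\beta\subsetneq^*\dot x_\gamma$ and $\dot x_\delta\subsetneq^*\dot x_\alpha$. Therefore
\[
r\Vdash\dot x_\alpha\sqsubset\dot x_\beta\sqsubset\dot x_\gamma\sqsubset\dot x_\delta\sqsubset\dot x_\alpha,
\]
a contradiction.
\end{proof}

\section{Proofs of Theorem~\ref{T.main} and Corollary~\ref{C.cstar}}\label{S.proofs}

We work in an extension as in Theorem~\ref{T.order}.

\begin{proof}[Proof of Theorem~\ref{T.main}]
Let $\varphi$ witness the order property of $T$, and in (2) take it to be quantifier-free. If either assertion fails, then there is a map $j\colon\prod_\cU B_n\to\prod_{\Fin}A_n$ that preserves the (truth) value of $\varphi$.

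In $B_n$ choose a $\varphi$-chain $\bar b(n,k)$, for $k<2^n$ (up to $1/(n+1)$ in the metric case). For $x\subseteq\bbN$ let $\bar b_x$ be the tuple in $\prod_\cU B_n$ represented by $(\bar b(n,x[n]))_n$. For distinct $x$ and $y$, \L o\'s's Theorem and the choice of $j$ give
\[
\textstyle x\sqsubset_\cU y\iff\prod_\cU B_n\models\varphi(\bar b_x,\bar b_y)\iff\prod_{\Fin}A_n\models\varphi(j(\bar b_x),j(\bar b_y)).
\]
Let $F(x)$ be a code for $j(\bar b_x)$. By Lemma~\ref{L.projective}, the last statement is a projective relation between $F(x)$ and $F(y)$. Thus $\sqsubset_\cU$ is projectively representable. By Lemma~\ref{L.binary}, this contradicts Theorem~\ref{T.order}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.cstar}]
Fix a positive $a\in A$ of norm one and a strictly increasing sequence of projections $e_i$ in $C(K)$. Let $b_i:=a\otimes e_i$ and $\varphi(x,y):=\|x^2-xy\|$. Then $\varphi(b_i,b_j)=\|e_i-e_ie_j\|$, which is $0$ if $i<j$ and $1$ if $i>j$. So an atomic formula witnesses the order property of the theory of $A\otimes C(K)$. Injective $*$-homomorphisms are isometric, and Theorem~\ref{T.main}(2) applies.
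\end{proof}

\section{Concluding remarks}

The posets in the conditions are countable so that a single condition can make $\alpha$ and $\beta$ twins over the whole root $R$ before $x_\alpha$ and $x_\beta$ are compared. The stems are finite so that the amalgamations impose no constraints on them. At no point did we need to know which cardinals $\bbP$ preserves.

The reduced product enters the proof only through Lemma~\ref{L.projective}. Theorem~\ref{T.main} therefore holds, in the same extension, with $\prod_{\Fin}A_n$ replaced by any structure that satisfies the conclusion of that lemma. One example is a reduced product of countable structures over a projective ideal on $\bbN$.

\begin{thebibliography}{99}

\bibitem{BBHU}
I. Ben Yaacov, A. Berenstein, C.~W. Henson, and A. Usvyatsov, \emph{Model theory for metric structures}, Model theory with applications to algebra and analysis, Vol.~2, London Math. Soc. Lecture Note Ser., vol.~350, Cambridge Univ. Press, 2008, pp.~315--427.

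\bibitem{DFV}
B. De Bondt, I. Farah, and A. Vignati, \emph{Saturation of reduced products}, arXiv:2401.12539.

\bibitem{Fa96}
I. Farah, \emph{Embedding partially ordered sets into ${}^\omega\omega$}, Fund. Math. \textbf{151} (1996), 53--95.

\bibitem{Fa23}
I. Farah, \emph{Between reduced powers and ultrapowers}, J. Eur. Math. Soc. \textbf{25} (2023), 4369--4394.

\bibitem{FS}
I. Farah and S. Shelah, \emph{Between reduced powers and ultrapowers, II}, Trans. Amer. Math. Soc. \textbf{375} (2022), 9007--9034; arXiv:2011.07352.

\bibitem{HMS}
L. Harrington, D. Marker, and S. Shelah, \emph{Borel orderings}, Trans. Amer. Math. Soc. \textbf{310} (1988), 293--302.

\bibitem{He}
S.~H. Hechler, \emph{On the existence of certain cofinal subsets of ${}^\omega\omega$}, Axiomatic set theory, Proc. Sympos. Pure Math., vol.~13, Part~II, Amer. Math. Soc., 1974, pp.~155--173.

\bibitem{Ka}
V. Kanovei, \emph{When a partial Borel order is linearizable}, Fund. Math. \textbf{155} (1998), 301--309; arXiv:math/9704207.

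\bibitem{Ku68}
K. Kunen, \emph{Inaccessibility properties of cardinals}, Ph.D. thesis, Stanford University, 1968.

\bibitem{Ku80}
K. Kunen, \emph{Set theory: An introduction to independence proofs}, North-Holland, 1980.

\end{thebibliography}

\end{document}
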